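\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\oa}{\mathbf{a}}
\newcommand{\oad}{\bar{\mathbf{a}}}
\newcommand{\ob}{\mathbf{b}}
\newcommand{\obd}{\bar{\mathbf{b}}}
\newcommand{\am}{\mathbf{A}}
\newcommand{\ap}{\bar{\mathbf{A}}}
\newcommand{\wm}{\mathbf{w}}
\newcommand{\wb}{\bar{\mathbf{w}}}
\newcommand{\Pop}{\mathrm{P}}
\newcommand{\Qop}{\mathrm{Q}}
\newcommand{\ID}{\mathrm{I}}
\newcommand{\JD}{\mathrm{J}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Rc}{\check{\mathbf{R}}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Oscillator Lax matrices of D-type]{Oscillator Lax matrices of D-type:\\ A short proof of the RTT-relation}
\author{Claude}
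\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Frassek's result that the linear and quadratic oscillator Lax matrices attached to the extremal nodes of $D_r$ satisfy the RTT-relation at every rank. Normal ordering a product of two such matrices moves all oscillators into factors that commute with the R-matrix. What remains is a numerical identity, which splits into blocks of size at most three. The quadratic case is thus obtained directly, without fusion and without the linear case. The non-minimal Lax matrices of the same work are then recovered as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rational R-matrix with orthogonal symmetry is due to Zamolodchikov and Zamolodchikov \cite{ZZ}, and the Yangian that it defines is studied in \cite{AMR}. Baxter Q-operators are built from degenerate solutions of the RTT-relation whose entries are oscillators, see \cite{BLMS,BFLMS,FLMS} for $A$-type. For $D_r$ such solutions were found by Frassek \cite{F}. His main result is that two explicit matrices satisfy the RTT-relation: a linear one for the spinor nodes and a quadratic one for the first fundamental node.

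In \cite{F} the linear matrix is treated by checking ten families of commutation relations. The quadratic one is reached indirectly. Two linear matrices are multiplied, their oscillators are separated by a canonical transformation, a constant factor is removed, and the result is restricted to the trivial representation of an $\mathfrak{so}(2r-2)$ subalgebra. The orthosymplectic extension \cite{FT2} also obtains the quadratic matrix by fusion. The degenerate matrices can alternatively be viewed as limits of non-degenerate ones \cite{F,FKT}, for which the RTT-relation must then be known. A much larger class of Lax matrices is constructed in \cite{FT1} from shifted Yangians, using the isomorphism between the Drinfeld and RTT presentations. These come in different variables, and the match with the quadratic matrix of \cite{F} is stated there as an expectation. Finally, the factorised form of the matrices has been explained in terms of minuscule 't~Hooft lines in \cite{CGY}.

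In this note we show that the factorised form, already recorded in \cite{F}, leads to a direct proof. One application of the Weyl relation removes all oscillators from the RTT-relation. It then remains to check one identity of $2\times2$ matrices and one of $3\times3$ matrices. No property of the R-matrix is needed beyond its explicit form and its orthogonal invariance, not even the Yang--Baxter equation.

The closest earlier idea known to us is in \cite[Section 2.2]{FLMS}. There a factorised ansatz removes the oscillators from an $A$-type Yang--Baxter equation that is linear in the unknown operator. We apply this idea to the RTT-relation, where the unknown occurs twice and its two copies must be reordered. The matrix that results has the same shape as Zhang's coproduct formula in terms of Theta series \cite{Z}, and the $A$-type analogue of its middle factor appears in Milot's computation of these series \cite{M}. None of these results is used below.

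We fix our conventions in Section~\ref{sec:R}. Section~\ref{sec:min} contains the statement and the whole proof. The rest is supplementary: Section~\ref{sec:fac} and Appendix~\ref{app} derive the non-minimal Lax matrices of \cite{F}, and Section~\ref{sec:conc} contains closing remarks.

\section{The R-matrix and its invariance}\label{sec:R}

Let $r\geq2$ and $\ka=r-1$. The space $V=\mathbb{C}^{2r}$ has the ordered basis $e_{-r},\ldots,e_{-1},e_1,\ldots,e_r$, with unit matrices $E_{ab}$ and transposition $E_{ab}^t=E_{ba}$. As in \cite{AMR,F} we set
\begin{equation}
 \mathbf{R}(z)=z(z+\ka)+(z+\ka)\Pop-z\Qop\,,\qquad
 \Pop=\sum_{a,b}E_{ab}\otimes E_{ba}\,,\qquad
 \Qop=\sum_{a,b}E_{ab}\otimes E_{-a,-b}\,.
\end{equation}
Thus $\Pop$ permutes the two factors of $V\otimes V$ and $\Qop(e_a\otimes e_b)=\delta_{a,-b}\sum_c e_c\otimes e_{-c}$.

For a matrix $\LL$ with possibly non-commuting entries we write $\LL_1=\LL\otimes\ID$ and $\LL_2=\ID\otimes\LL$. Throughout, $u=x-y$. The RTT-relation is $\mathbf{R}(u)\LL_1(x)\LL_2(y)=\LL_2(y)\LL_1(x)\mathbf{R}(u)$. Multiplying by $\Pop$ from the left gives the equivalent form
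\begin{equation}\label{eq:rtt}
 \Rc\,\LL_1(x)\LL_2(y)=\LL_1(y)\LL_2(x)\,\Rc\,,\qquad
 \Rc=(u+\ka)(1+u\Pop)-u\Qop\,.
\end{equation}

If $B$ preserves the bilinear form $(e_a,e_b)=\delta_{a,-b}$, then $B\otimes B$ commutes with $\Pop$ and $\Qop$. Conjugation by $B$ therefore maps solutions of \eqref{eq:rtt} to solutions. The infinitesimal version of this invariance is
\begin{equation}\label{eq:inv}
 [\Rc,\,f\otimes\ID+\ID\otimes f]=0\qquad\text{for }f\in\mathfrak{so}(2r)\,,
\end{equation}
where $\mathfrak{so}(2r)$ is spanned by the matrices $E_{ab}-E_{-b,-a}$.

\section{Minimal Lax matrices for $D_r$}\label{sec:min}

Consider oscillators with $[\oa_\mu,\oad_\nu]=\delta_{\mu\nu}$ and $[\oa_\mu,\oa_\nu]=[\oad_\mu,\oad_\nu]=0$. Both Lax matrices of \cite[Section~4]{F} have the form
\begin{equation}\label{eq:gauss}
 \LL(z)=e^{X}D(z)\,e^{Y}\,,\qquad X=\sum_\mu\oad_\mu f_\mu\,,\qquad Y=-\sum_\mu\oa_\mu f_\mu^t\,,
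\end{equation}
with $f_\mu\in\mathfrak{so}(2r)$ and a diagonal matrix $D(z)$.

For the linear matrix, $\mu=(i,j)$ with $1\leq i<j\leq r$, and
\begin{equation}\label{eq:lindata}
 f_{(i,j)}=E_{-j,i}-E_{-i,j}\,,\qquad D(z)=\diag(z\,\ID_r,\ \ID_r)\,.
\end{equation}
If $\ap$ and $\am$ denote the non-zero $r\times r$ blocks of $X$ and $Y$, then \eqref{eq:gauss} reads
\begin{equation}\label{eq:lin}
 \mathbf{L}(z)=\begin{pmatrix}z\,\ID+\ap\am&\ap\\ \am&\ID\end{pmatrix}.
\end{equation}

For the quadratic matrix, $\mu$ is an index with $0<|\mu|<r$, and
\begin{equation}\label{eq:quaddata}
 f_\mu=E_{-r,\mu}-E_{-\mu,r}\,,\qquad D(z)=\diag\big(d(z),\ z\,\ID_{2r-2},\ 1\big)\,,\qquad d(z)=z(z-\ka+1)\,.
\end{equation}
With the row $\wb=(\oad_\mu)$, the column $\wm=(\oa_\mu)$ and the exchange matrix $\JD e_a=e_{-a}$, this is
\begin{equation}\label{eq:quad}
 L(z)=\begin{pmatrix}1&\wb&-\frac12\wb\JD\wb^t\\0&\ID&-\JD\wb^t\\0&0&1\end{pmatrix}
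 \begin{pmatrix}z(z-r+2)&0&0\\0&z\,\ID&0\\0&0&1\end{pmatrix}
 \begin{pmatrix}1&0&0\\-\wm&\ID&0\\-\frac12\wm^t\JD\wm&\wm^t\JD&1\end{pmatrix}.
\end{equation}

\medskip
\noindent\textbf{Theorem} (Frassek \cite{F})\textbf{.}
\emph{For every $r\geq2$ the matrices $\mathbf{L}(z)$ and $L(z)$ satisfy the RTT-relation. Permuting their rows and columns gives $2^{r-1}$ linear solutions for each spinor node and $2r$ quadratic solutions for the first fundamental node.}
\medskip

The second assertion follows from the first, because a permutation of the basis that commutes with $a\mapsto-a$ preserves the bilinear form. Such permutations turn the coefficient of $z$ in $\mathbf{L}(z)$ into any of the $2^r$ projectors $\sum_iE_{-\alpha_ii,-\alpha_ii}$ with $\alpha_i=\pm1$, where the sign $\prod_i\alpha_i$ labels the spinor node. They turn the coefficient $E_{-r,-r}$ of $z^2$ in $L(z)$ into any of the $2r$ projectors $E_{aa}$. We now prove the first assertion.

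\subsection{Removing the oscillators}\label{sec:red}

We have $f_\mu f_\nu=0$ in \eqref{eq:lindata} and $f_\mu f_\nu=-\delta_{\mu,-\nu}E_{-r,r}$ in \eqref{eq:quaddata}. In both cases the $f_\mu$ commute and their triple products vanish, so all exponentials in this section are finite sums. The commutator
\begin{equation}
 [Y_1,X_2]=-C\,,\qquad C=\sum_\mu f_\mu^t\otimes f_\mu\,,
\end{equation}
contains no oscillators and commutes with $Y_1$ and $X_2$. Hence the Weyl relation $e^{Y_1}e^{X_2}=e^{X_2}e^{-C}e^{Y_1}$ holds. Since $X_2$ commutes with $X_1$ and $D_1$, and $Y_1$ commutes with $D_2$ and $Y_2$, we obtain
\begin{equation}\label{eq:normal}
 \LL_1(x)\LL_2(y)=e^{X_1+X_2}\,M(x,y)\,e^{Y_1+Y_2}\,,\qquad M(x,y)=D_1(x)\,e^{-C}D_2(y)\,.
\end{equation}
The two outer factors commute with $\Rc$ by \eqref{eq:inv}. The RTT-relation is therefore equivalent to the numerical identity
\begin{equation}\label{eq:core}
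 \Rc\,M=\Mt\,\Rc\,,\qquad\text{where}\quad M=M(x,y)\,,\quad \Mt=M(y,x)\,.
\end{equation}

We check \eqref{eq:core} on subspaces of $V\otimes V$ preserved by $\Pop$, $\Qop$, $C$, $D_1$ and $D_2$. There is nothing to check where $M$ is a scalar symmetric in $x$ and $y$. All other subspaces but one are covered by the following remark. Suppose that
\begin{equation}\label{eq:two}
 \Rc=\begin{pmatrix}\rho&\sigma\\ \sigma&\rho\end{pmatrix},\qquad
 M=g\begin{pmatrix}x+t&0\\-\gamma&y+t\end{pmatrix},
\end{equation}
where $\rho,\sigma,\gamma,t,g$ commute, $g$ is symmetric in $x,y$, and $t,\gamma$ do not depend on $x,y$. Multiplying out gives $\Rc M-\Mt\Rc=g\,(u\rho-\sigma\gamma)\diag(1,-1)$. So \eqref{eq:core} holds as soon as
\begin{equation}\label{eq:crit}
 \sigma\gamma=u\rho\,.
\end{equation}

\subsection{Linear solutions}\label{sec:lin}

Let $V_\pm$ be the span of $e_{\pm1},\ldots,e_{\pm r}$. On $W=V_-\otimes V_+$ define $q(e_{-j}\otimes e_k)=\delta_{jk}\sum_{i=1}^re_{-i}\otimes e_i$, so that $q^2=(\ka+1)q$. The operator
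\begin{equation}
 C=\sum_{i,j=1}^rE_{i,-j}\otimes(E_{-j,i}-E_{-i,j})
\end{equation}
equals $\Pop(1-q)$ on $W$ and vanishes on $\Pop W$, $V_-\otimes V_-$ and $V_+\otimes V_+$. On the last two spaces $M$ is the scalar $xy$ and $1$, respectively. On $W\oplus\Pop W$, with the summands identified by $\Pop$, all four blocks of $\Qop$ equal $q$. We are thus in the situation \eqref{eq:two} with $g=1$, $t=0$ and
\begin{equation}
 \rho=u+\ka-uq\,,\qquad \sigma=u(u+\ka-q)\,,\qquad\gamma=1-q\,.
\end{equation}
From $q^2=(\ka+1)q$ we get $(u+\ka-q)(1-q)=u+\ka-uq$, which is \eqref{eq:crit}. This proves the RTT-relation for $\mathbf{L}(z)$.

\subsection{Quadratic solutions}\label{sec:quad}

Here the indices $b,c$ satisfy $0<|b|,|c|<r$. Let $U$ be the span of the $e_b$, of dimension $2\ka$, and put $\omega=\sum_be_b\otimes e_{-b}$. By \eqref{eq:quaddata} the operator $C$ acts as
\begin{equation}
\begin{aligned}
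 e_{-r}\otimes e_b&\mapsto e_b\otimes e_{-r}\,,\qquad& e_{-r}\otimes e_r&\mapsto-\omega\,,\\
 e_b\otimes e_r&\mapsto e_r\otimes e_b\,,& e_b\otimes e_c&\mapsto-\delta_{b,-c}\,e_r\otimes e_{-r}\,,
\end{aligned}
\end{equation}
and annihilates the other basis vectors. The space $V\otimes V$ is the direct sum of the following subspaces.

\smallskip
\noindent$\bullet$ \emph{The lines through $e_{-r}\otimes e_{-r}$ and $e_r\otimes e_r$, and the kernel of $\Qop$ in $U\otimes U$.}
Here $C=0$ and $M$ is the scalar $d(x)d(y)$, $1$ and $xy$, respectively.

\smallskip
\noindent$\bullet$ \emph{The planes with bases $(e_b\otimes e_r,\,e_r\otimes e_b)$ and $(e_{-r}\otimes e_b,\,e_b\otimes e_{-r})$.}
Here $\Qop=0$, and \eqref{eq:two} holds with $(g,t)=(1,0)$ and $(g,t)=(xy,1-\ka)$, respectively. In both cases $\rho=u+\ka$, $\sigma=u(u+\ka)$ and $\gamma=1$, so \eqref{eq:crit} is satisfied.

\smallskip
\noindent$\bullet$ \emph{The space with basis $(e_{-r}\otimes e_r,\ \omega,\ e_r\otimes e_{-r})$.}
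Here
\begin{equation}
 \Pop=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
 \Qop=\begin{pmatrix}1&2\ka&1\\1&2\ka&1\\1&2\ka&1\end{pmatrix},\qquad
 M=\begin{pmatrix}d(x)&0&0\\x&xy&0\\ \ka&2\ka y&d(y)\end{pmatrix}.
\end{equation}
Using $d(x)-d(y)=u(x+y-\ka+1)$ we find
\begin{equation}\label{eq:N}
 N:=\frac{M-\Mt}{u}+\Pop M-\Mt\Pop=
 \begin{pmatrix}x+y+1&2\ka y&0\\x+1&0&-y\\0&-2\ka(x+1)&-x-y-1\end{pmatrix}.
\end{equation}
Further, $(\Qop M)_{ij}=m_j\Qop_{ij}$ and $(\Mt\Qop)_{ij}=m_i\Qop_{ij}$ with
\begin{equation}
 m_1=(x+1)(x+\ka)\,,\qquad m_2=(x+1)y\,,\qquad m_3=y(y-\ka+1)\,.
\end{equation}
As $m_1-m_2=(u+\ka)(x+1)$ and $m_2-m_3=(u+\ka)y$, this shows that
\begin{equation}\label{eq:QN}
 \Qop M-\Mt\Qop=(u+\ka)N\,.
\end{equation}
Therefore $\Rc M-\Mt\Rc=u(u+\ka)N-u(\Qop M-\Mt\Qop)=0$. This proves the RTT-relation for $L(z)$ and completes the proof of the theorem.\qed

\section{Factorisation formulas}\label{sec:fac}

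The non-degenerate Lax matrices of \cite[Sections 5.1 and 5.3]{F} follow from the theorem by the factorisation argument of \cite{BLMS,F}, see also \cite{FLMS,CGY}. We include it because the form \eqref{eq:gauss} treats both cases at once.

Take two solutions $\LL^{[1]}$ and $\LL^{[2]}$ of the form \eqref{eq:gauss} with the same $f_\mu$, built from independent oscillators $(\oa_\mu,\oad_\mu)$ and $(\ob_\mu,\obd_\mu)$. Let $X,Y$ refer to the first set, and for $x_1,x_2\in\mathbb{C}$ define
\begin{equation}\label{eq:nondeg}
 \mathcal{L}(z)=e^{X}D^{[1]}(z-x_1)\,e^{Y}\,\JD D^{[2]}(z-x_2)\JD\,e^{-X}\,,\qquad
 G=\exp\sum_\mu\ob_\mu f_\mu\,.
\end{equation}
The substitution $\oa_\mu\mapsto\oa_\mu+\obd_\mu$, $\ob_\mu\mapsto\ob_\mu+\oad_\mu$, with $\oad_\mu$ and $\obd_\mu$ fixed, is an automorphism $\mathcal{S}$ of the oscillator algebra. Since $\JD f_\mu\JD=-f_\mu^t$, merging adjacent exponentials gives
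\begin{equation}\label{eq:fac}
 \LL^{[1]}(z-x_1)\,\JD\LL^{[2]}(z-x_2)\JD=\mathcal{S}\big(\mathcal{L}(z)\,G\big)\,.
\end{equation}
The left-hand side is a product of two solutions with mutually commuting entries, so $\mathcal{L}(z)G$ is a solution. Now $G_1$ commutes with $\mathcal{L}_2$, and $G_1G_2$ is invertible and commutes with $\Rc$ by \eqref{eq:inv}. It cancels from \eqref{eq:rtt}, and $\mathcal{L}(z)$ is a solution.

For the data \eqref{eq:lindata} with $x_1=-s$ and $x_2=s+\ka$ this is the spinor Lax matrix
\begin{equation}\label{eq:spin}
 \mathcal{L}_s(z)=\begin{pmatrix}\ID&\ap\\0&\ID\end{pmatrix}
 \begin{pmatrix}(z+s)\ID&0\\ \am&(z-s-\ka)\ID\end{pmatrix}
 \begin{pmatrix}\ID&-\ap\\0&\ID\end{pmatrix}.
\end{equation}
For the data \eqref{eq:quaddata} with $x_1=(2-r-n)/2$ and $x_2=(r+n)/2$ it is the quadratic matrix $\mathfrak{L}_n(z)$ of \cite{F}. The two remaining matrices $L_s$ and $\mathfrak{L}_{n,s}$ of that paper are treated in Appendix~\ref{app}.

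\section{Conclusion}\label{sec:conc}

For a matrix of the form \eqref{eq:gauss}, the RTT-relation is equivalent to its Fock vacuum expectation value \eqref{eq:core}. At the extremal nodes of $D_r$ the latter comes down to the identities \eqref{eq:crit} and \eqref{eq:QN}, in which the rank is only a parameter.

Section~\ref{sec:quad} uses the rank only through $\dim U=2\ka$. After adding a basis vector $e_0$ to $U$ and setting $\ka=r-\frac12$, it therefore also proves the RTT-relation for the quadratic matrix of type $B_r$, cf.~\cite{FT1,FKT}. The reduction in Section~\ref{sec:red} needs only an invariant R-matrix and two abelian nilpotent subalgebras, so it may be useful for the minuscule coweights of $E_6$ and $E_7$ considered in \cite{CGY}. We have not addressed the QQ-relations, which are tested in \cite{F} for short $D_4$ chains.

\appendix
\section{Quadratic solutions with a spinor block}\label{app}

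The matrix $L_s$ of \cite[Section 5.2]{F} is the intermediate step of the original proof. It is not needed above, but the same computation applies to it. Let $r\geq3$ and let $\Lambda(z)=z+F$ be the solution \eqref{eq:spin} of rank $r-1$, acting on $U$ and built from oscillators of its own. Then $L_s(z)$ is given by \eqref{eq:gauss} with the $f_\mu$ of \eqref{eq:quaddata} and
\begin{equation}
 D(z)=\diag\big(d_s(z),\ \Lambda(z),\ 1\big)\,,\qquad d_s(z)=(z+s)(z-s-\ka+1)\,.
\end{equation}
The entries of $D(z)$ commute with the oscillators in $X$ and $Y$, so it is again enough to check \eqref{eq:core}.

We first collect the properties of $\Lambda$. The triangular middle factor in \eqref{eq:spin} gives $(F-s)(F+s+\ka-1)=0$, that is
\begin{equation}\label{eq:char}
 \Lambda(z)(z-\ka+1-F)=d_s(z)\,.
\end{equation}
There are $\ka(\ka-1)/2$ pairs of oscillators in $F$, and each contributes $2$ to $\tr(\ap\am-\am\ap)$. Hence $\tr F=-\ka(\ka-1)+\tr(\ap\am-\am\ap)=0$. With $H=F_2-F_1+\Pop[F_1,F_2]$, the RTT-relation for $\Lambda$, divided by $u$, reads
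\begin{equation}\label{eq:inner}
 \omega\omega^t\Lambda_1(x)\Lambda_2(y)-\Lambda_1(y)\Lambda_2(x)\,\omega\omega^t=(u+\ka-1)H\,.
\end{equation}
At $y=x$ the coefficient of $x$ shows that $F_1+F_2$ commutes with $\omega\omega^t$. As $\omega^t(F_1+F_2)\omega=2\tr F=0$ and $\omega^t\omega\neq0$, it annihilates both $\omega$ and $\omega^t$. Together with \eqref{eq:char} this yields
\begin{equation}\label{eq:cross}
 \omega^t\Lambda_1(z-\ka+1)\Lambda_2(z)=d_s(z)\,\omega^t\,,\qquad
 \Lambda_1(z)\Lambda_2(z-\ka+1)\,\omega=d_s(z)\,\omega\,.
\end{equation}

We now follow Section~\ref{sec:quad}. On the two lines $M$ is a symmetric scalar. The planes combine into $(U\otimes e_r)\oplus(e_r\otimes U)$ and $(e_{-r}\otimes U)\oplus(U\otimes e_{-r})$. By \eqref{eq:char} these are of the form \eqref{eq:two}, with the same $\rho,\sigma,\gamma$ as before and with $(g,t)=(1,F)$ and $(\Lambda(x)\Lambda(y),1-\ka-F)$, respectively. On $\mathbb{C}(e_{-r}\otimes e_r)\oplus(U\otimes U)\oplus\mathbb{C}(e_r\otimes e_{-r})$ we have
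\begin{equation}
 \Qop=\begin{pmatrix}1\\ \omega\\1\end{pmatrix}\begin{pmatrix}1&\omega^t&1\end{pmatrix},\qquad
 M=\begin{pmatrix}d_s(x)&0&0\\ \Lambda_1(x)\omega&\Lambda_1(x)\Lambda_2(y)&0\\ \ka&\omega^t\Lambda_2(y)&d_s(y)\end{pmatrix},
\end{equation}
and the combination defined in \eqref{eq:N} becomes
\begin{equation}
 N=\begin{pmatrix}x+y+1&\omega^t\Lambda_2(y)&0\\ \Lambda_2(x+1)\omega&H&-\Lambda_1(y)\omega\\0&-\omega^t\Lambda_1(x+1)&-x-y-1\end{pmatrix}.
\end{equation}
Using $\tr F=0$ and $d_s(x)+2\ka x+\ka=d_s(x+\ka)$ we get
\begin{equation}
\begin{split}
 \Qop M&=\begin{pmatrix}1\\ \omega\\1\end{pmatrix}
 \begin{pmatrix}d_s(x+\ka)&\ \omega^t\Lambda_1(x+1)\Lambda_2(y)\ &d_s(y)\end{pmatrix},\\
 \Mt\Qop&=\begin{pmatrix}d_s(y)\\ \Lambda_1(y)\Lambda_2(x+1)\omega\\ d_s(x+\ka)\end{pmatrix}
 \begin{pmatrix}1&\omega^t&1\end{pmatrix}.
\end{split}
\end{equation}
The corners of \eqref{eq:QN} follow from $d_s(x+\ka)-d_s(y)=(u+\ka)(x+y+1)$. The central block is \eqref{eq:inner} with $x$ replaced by $x+1$. In the other four blocks we replace $d_s(y)$ or $d_s(x+\ka)$ by means of \eqref{eq:cross}, and use $\Lambda(z)-\Lambda(z')=z-z'$. For instance,
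\begin{equation}
 (\Qop M-\Mt\Qop)_{12}=\omega^t\big(\Lambda_1(x+1)-\Lambda_1(y-\ka+1)\big)\Lambda_2(y)=(u+\ka)\,\omega^t\Lambda_2(y)\,.
\end{equation}
Thus \eqref{eq:QN} holds and $L_s(z)$ is a solution.

Finally, Section~\ref{sec:fac} applies unchanged to $\LL^{[1]}=L_s$ and $\LL^{[2]}=L$. With $x_1,x_2$ as for $\mathfrak{L}_n$ it gives the solution $\mathfrak{L}_{n,s}(z)$.\footnote{The upper left entry of its middle factor is $d_s(z-x_1)$, as the defining product in \cite[Section 5.3]{F} requires. The formula displayed there shows the value of this entry at $s=0$.}

\end{document}
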